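\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathop{\bf E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sd}{\mathtt{sd}_\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}

\title{Fixed-Parameter Regularized Weighted Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In regularized weighted low rank approximation one minimizes
$\|W\circ(UV-A)\|_F^2+\lambda\|U\|_F^2+\lambda\|V\|_F^2$ over factors of inner dimension $k$.
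For weights of rank $r$ and statistical dimension $s$, Ban, Woodruff and Zhang gave a
$(1+\eps)$-approximation in time $n^{O(r^2(s+\log(1/\eps))^2/\eps^2)}$. We take the parameters out
of the exponent of $n$. For every rank $r$ weight matrix with polynomially bounded integer entries,
our algorithm runs in time $2^{\poly(rs/\eps)}$ times a fixed polynomial in the input length. It
needs no assumption on non-negative rank or conditioning, and it extends to the unregularized
problem with $k$ in place of $s$. For weights of arbitrary size we reduce the exponent to
$O(r^2s^2/\eps+rs^2/\eps^2)$, and we prove that approximation is then W[1]-hard. The main tool is a
bound on the total sensitivity of the rows that is polylogarithmic in the size of the weights.
\end{abstract}

\section{Introduction}

An instance of regularized weighted low rank approximation consists of a data matrix
$A\in\R^{n\times d}$, a weight matrix $W\in\R^{n\times d}$, a target rank $k$ and a parameter
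$\lambda>0$. The task is to choose $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ to minimize
\[
\cost(U,V)=\|W\circ(UV-A)\|_F^2+\lambda\|U\|_F^2+\lambda\|V\|_F^2 ,
\]
where $\circ$ is the entrywise product. We take $n\ge d\ge k$, write $(U^*,V^*)$ for a minimizer and
$\OPT$ for its cost, and look for factors of cost at most $(1+\eps)\OPT$.

The unregularized problem is NP-hard already for $k=1$ \cite{GG11}. Razenshteyn, Song and Woodruff
\cite{RSW16} therefore parameterized it by the rank $r$ of $W$, and obtained running time
$n^{O(k^2r/\eps)}$. They improved this to a fixed-parameter bound, of the form
$f(k,r,\eps)\,\poly(n)$, only when $W$ has few distinct columns.

Ban, Woodruff and Zhang \cite{BWZ19} showed that regularization lets one trade $k$ for a statistical
dimension $s\le k$. Their main theorem gives running time
\begin{equation}\label{eq:old}
n^{O(r^2(s+\log(1/\eps))^2/\eps^2)} .
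\end{equation}
Their fixed-parameter bounds again need more than low rank: a small non-negative factorization of
$W$, a bounded ratio between the largest and smallest weights, or a regularizer comparable to the
squared singular values of the weighted optimal factors. Simple weights violate the first two
conditions. The matrix $W_{ij}=i-j$ has rank $2$ and a zero diagonal, and its entrywise absolute
value has non-negative rank at least $\log n$ because its $n$ rows have distinct supports.

Later work has changed the guarantee or restricted the input. The algorithms of \cite{MMW21,BRW21}
have additive error and return a matrix of larger rank. That of \cite{WY24} has relative error, but
its output need not have low rank. That of \cite{LLSS25} assumes few distinct rows and columns. To
our knowledge, \eqref{eq:old} and the bound of \cite{RSW16} have remained the best for general
weights of rank $r$.

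\subsection{Our Contributions}

Let $D_v$ be the diagonal matrix with $v$ on its diagonal.

\begin{definition}
The statistical dimension of a matrix $M$ with singular values $\sigma_i$ is
$\sd(M)=\sum_i\sigma_i^2/(\sigma_i^2+\lambda)$.
\end{definition}

As in \cite{BWZ19}, the algorithm is given a number $s$ that bounds every $\sd(D_{W_{:,j}}U^*)$ and
every $\sd(V^*D_{W_{i,:}})$. We take $s$ to be an integer with $1\le s\le k$; the choice $s=k$ is
always valid. The data $A$ and $\lambda$ are rational, the entries of $W$ are integers of absolute
value at most $\Delta$, and $b$ is the length of the input in bits. (Weights that are multiples of
$\delta$ are made integral by dividing $W$ by $\delta$ and $\lambda$ by $\delta^2$, which does not
affect $s$.) Put
\begin{equation}\label{eq:params}
\kappa=\min\{k,\ 4rs+12s/\eps\},\qquad q=rs\kappa/\eps=O(r^2s^2/\eps+rs^2/\eps^2).
\end{equation}

{\bf Removing $n$ from the Base:} Our main result, Theorem~\ref{thm:main}, is a
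$(1+\eps)$-approximation in time
\[
B^{O(q)}\,\poly(b),\qquad
B=\min\Big\{n,\ \big(r\eps^{-1}\log(n\Delta)\big)^{r\kappa\log(2\kappa)}\Big\}.
\]
When $\Delta$ is polynomial or quasi-polynomial in $n$, this is
\[
2^{\tilde O(r^2s\kappa^2/\eps)}\,\poly(b)=2^{\poly(rs/\eps)}\,\poly(b),
\]
where $\tilde O$ hides logarithms of $r$, $s$ and $1/\eps$. Nothing is assumed about $A$, about
$\lambda$, or about the signs and zeros of $W$. For constant $r$ and $\eps$ the bound is
$2^{\tilde O(s^3)}\poly(b)$, where \eqref{eq:old} is $n^{O(s^2)}$. In the special cases listed
above, the fixed-parameter bounds of \cite{RSW16,BWZ19} can still have a smaller exponent than ours.

{\bf A Smaller Exponent:} Since $B\le n$, the running time is at most $n^{O(q)}\poly(b)$ for weights
of any size. This exponent is smaller than the one in \eqref{eq:old} by a factor of
$\Omega(\min\{r,1/\eps\})$. The saving comes from a sharper rank reduction: rank $O(rs+s/\eps)$
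suffices, against $O(r(s+\log(1/\eps))/\eps)$ in \cite[Theorem 4]{BWZ19}.

{\bf No Regularization:} The base $B$ does not depend on $\lambda$, and the algorithm extends to
$\lambda=0$. For polynomially bounded weights, Theorem~\ref{thm:unreg} replaces the
$n^{O(k^2r/\eps)}$ of \cite{RSW16} by $2^{\tilde O(r^2k^3/\eps)}\poly(b)$. It allows an additive
error $\tau$ at a cost polynomial in $\log(1/\tau)$, since the infimum need not be attained.

{\bf Large Weights Are Hard:} Some restriction on $\Delta$ is necessary. Theorem~\ref{thm:hard} shows
that when the weights have $\poly(n)$ bits, even a $2^n$-approximation is W[1]-hard with parameter
$d$, and $d\ge r,s,k$. Under the Exponential Time Hypothesis, the exponent of $\log\Delta$ cannot be
$o(d)$.

\section{Preliminaries}

Logarithms are to base $2$. We assume that $n,\Delta\ge2$, that $1/\eps\ge2$ is an integer, and that
$W\circ A\ne0$. It is enough to prove approximation factors $1+O(\eps)$. We write $U_i,A_i,W_i$ for
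rows, $V_j$ for a column, $D_j=D_{W_{:,j}}$, and $\|x\|_G^2=x^\top Gx$.

If $W_{ij}A_{ij}\neq0$, then either $|U_iV_j|\le|A_{ij}|/2$ or $\|U_i\|^2+\|V_j\|^2\ge|A_{ij}|$.
Hence
\begin{equation}\label{eq:lower}
\OPT\ge\min\{A_{ij}^2/4,\ \lambda|A_{ij}|\}\ge2^{-O(b)} .
\end{equation}

On positive semidefinite matrices, the function $\varphi(H)=\tr H(H+\lambda I)^{-1}$ is monotone,
concave and subadditive, and $\sd(M)=\varphi(M^\top M)=\varphi(MM^\top)$.

\begin{definition}
For $V\in\R^{\kappa\times d}$, the cost of row $i$ is
$f_i(V)=\min_u\|W_i\circ(uV-A_i)\|^2+\lambda\|u\|^2$. For row multipliers $\rho\in\R^n_{\ge0}$, let
\begin{align*}
\cost_\rho(U,V)&=\sum_i\rho_i\big(\|W_i\circ(U_iV-A_i)\|^2+\lambda\|U_i\|^2\big)+\lambda\|V\|_F^2,\\
F_\rho(V)&=\min_U\cost_\rho(U,V)=\sum_i\rho_if_i(V)+\lambda\|V\|_F^2 .
\end{align*}
We drop the subscript when every $\rho_i$ is $1$.
\end{definition}

The best $U$ for a given $V$ is found by ridge regression, so our algorithms only search for $V$.

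\subsection{Previous Techniques}

Following \cite{RSW16,BWZ19}, we express a good solution in few real variables and call a polynomial
system solver. We use two results from real algebraic geometry.

\begin{theorem}[{\cite[Theorem 4.1.2 and its proof]{BPR96}; see \cite[Section 2.1]{SZ10}}]
\label{thm:solver}
Let $P$ be an integer polynomial in $v$ variables, of degree at most $D\ge2$, with $L$-bit
coefficients. In $L^{O(1)}D^{O(v)}$ bit operations one can find a rational $x$ with $P(x)>0$, or
report that no real $x$ has this property.
\end{theorem}

\begin{theorem}[\cite{War68,PR93}]\label{thm:signs}
A list of $h$ real polynomials of degree at most $D$ in $v$ variables takes at most $(2hD)^{O(v)}$
sign vectors in $\{-,0,+\}^h$.
\end{theorem}

We also need a volumetric spanner \cite{HK16,BMV23} for the columns of $W$. We include the known
local search proof.

\begin{lemma}\label{lem:spanner}
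There are columns $j_1,\dots,j_{2r}$, possibly repeated, such that every $D_j$ equals
$\sum_a\beta_{ja}D_{j_a}$ for a vector $\beta_j$ with $\|\beta_j\|\le1$.
\end{lemma}

\begin{proof}
View the columns as vectors spanning $\R^r$, and choose $z_1,\dots,z_{2r}$ among them to maximize the
determinant of $H=\sum_az_az_a^\top$. For a column $z$ put $t=z^\top H^{-1}z$. Exchanging $z_a$ for
$z$ multiplies the determinant by $(1+t)(1-z_a^\top H^{-1}z_a)+(z_a^\top H^{-1}z)^2$, which is
therefore at most $1$. Summing over $a$ gives $(1+t)r+t\le2r$, so $t\le1$. The coefficients
$z_a^\top H^{-1}z$ represent $z$, and their squares sum to $t$.
\end{proof}

For any factor $U$, let $\widetilde U=[D_{j_1}U\ \cdots\ D_{j_{2r}}U]$ and $L_j=\beta_j\otimes I$.
Then
\begin{equation}\label{eq:lift}
D_jU=\widetilde UL_j,\qquad\|L_j\|\le1,\qquad\sd(\widetilde U)\le\sum_a\sd(D_{j_a}U).
\end{equation}

\section{Multiple Regression on Few Rows}\label{sec:rows}

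For fixed $U$, the columns of $V$ solve $d$ ridge regressions. In this section we show that one small
set of rows serves all of them. We use actual rows in place of the Gaussian sketches of \cite{BWZ19}
because their weights can be rounded, which later keeps the degree of the solver low.

Let $c_{ij}$ be $W_{ij}^2$ rounded up to a power of $1+\eps$, with $c_{ij}=0$ if $W_{ij}=0$. For
$S\subseteq[n]$ and a list $x=(\xi_i,u_i)_{i\in S}$ of scalars $\xi_i$ and row vectors
$u_i\in\R^\kappa$, define the \emph{candidate} $V(S,x)$ by
\begin{equation}\label{eq:cand}
V(S,x)_j=\argmin_{v\in\R^\kappa}\ \sum_{i\in S}\xi_i^2c_{ij}(u_iv-A_{ij})^2+\lambda\|v\|^2 .
\end{equation}

\begin{theorem}\label{thm:rows}
Let $U\in\R^{n\times\kappa}$ and $\rho\in\R_{\ge0}^n$. Let $t=\sd(D_\rho^{1/2}\widetilde U)$ and let
$m\ge64t$ be a positive integer. There are a set $S$ of at most $m$ rows in the support of $\rho$ and
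a list $x$ such that
\[
F_\rho(V(S,x))\le(1+800t/m+20\eps)\min_V\cost_\rho(U,V).
\]
\end{theorem}

The proof randomizes the lower barrier of Batson, Spielman and Srivastava \cite{BSS12}, as in
\cite{LS15,CP19}. For regressions sharing one design matrix, a bound of $O(\sd/\eps)$ rows is due to
\cite{KW20}.

\begin{proof}
Put $M=D_\rho^{1/2}\widetilde U$, $M_j=ML_j$ and $a_j=D_\rho^{1/2}D_jA_{:,j}$. If $t=0$ then $M=0$ and
$S=\emptyset$ works, so let $t>0$. Let $v_j$ minimize $\|M_jv-a_j\|^2+\lambda\|v\|^2$, and let $E$
have columns $e_j=a_j-M_jv_j$. Put $\Sigma=M^\top M$, $G=\Sigma+\lambda I$ and
$G_j=M_j^\top M_j+\lambda I$. Then
\[
\Gamma:=\|E\|_F^2+\lambda\sum_j\|v_j\|^2\le\min_V\cost_\rho(U,V),
\]
and for any $V$ the value $\cost_\rho(U,V)$ exceeds this minimum by $\sum_j\|V_j-v_j\|_{G_j}^2$.

\begin{claim}\label{cl:barrier}
Some non-negative diagonal $\Omega$ with at most $m$ non-zero entries satisfies
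\[
\text{\rm(a) } M^\top\Omega M+\lambda I\succeq\tfrac14\Sigma,\qquad
\text{\rm(b) } \|G^{-1/2}M^\top(\Omega-I)E\|_F^2\le\tfrac{16t}m\|E\|_F^2,\qquad
\text{\rm(c) } \tr E^\top\Omega E\le2\|E\|_F^2 .
\]
\end{claim}

\begin{proof}
Let $z_i^\top$ be the rows of $M$. Start from $\Omega=0$. In each of $m$ steps, draw $i$ from a
distribution $p$ and add $1/(mp_i)$ to $\Omega_{ii}$. We always require $p_i>0$ and
$p_i\ge z_i^\top G^{-1}z_i/(2t)$; these lower bounds sum to $1/2$. After $\ell$ steps let
\[
P=\lambda I+M^\top\Omega M+\big(\tfrac14-\tfrac\ell{2m}\big)\Sigma,\qquad\Phi=\tr\Sigma P^{-1}.
\]
Initially $P\succ0$ and $\Phi\le4t$.

Suppose that $P\succ0$ and that $\Phi$ has not yet exceeded $m/4$. Since $\Sigma\preceq\Phi P$, the
matrix $Q=P-\Sigma/(2m)$ satisfies $Q\succeq\frac78P$, so $\sum_iz_i^\top Q^{-1}z_i<m/2$. We can thus
also require $p_i\ge z_i^\top Q^{-1}z_i/m$, and we do. The next value of $P$ is
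$Q+z_iz_i^\top/(mp_i)\succ0$. Passing from $P$ to $Q$ raises $\Phi$ by
\[
\tfrac1{2m}\tr(\Sigma P^{-1}\Sigma Q^{-1})\le\tfrac1{2m}\tr(\Sigma Q^{-1}\Sigma Q^{-1}).
\]
By the Sherman--Morrison formula, the rank one update lowers it in expectation by
\[
\sum_i\frac{z_i^\top Q^{-1}\Sigma Q^{-1}z_i/m}{1+z_i^\top Q^{-1}z_i/(mp_i)}
\ge\tfrac1{2m}\tr(\Sigma Q^{-1}\Sigma Q^{-1}).
\]
So $\Phi$, stopped when it first exceeds $m/4$, is a non-negative supermartingale. It is stopped with
probability at most $16t/m\le1/4$. If it is not, the final $P$ is positive definite, which gives (a).

Each step adds $I/m$ to $\Omega$ in conditional expectation. Hence $G^{-1/2}M^\top(\Omega-I)E$ is a sum
of $m$ martingale differences, each with second moment at most
\[
\sum_i\frac{z_i^\top G^{-1}z_i}{m^2p_i}\|E_{i,:}\|^2\le\frac{2t}{m^2}\|E\|_F^2 .
\]
By Markov's inequality, (b) fails with probability at most $1/8$ and (c) with probability at most
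$1/2$. The three failure probabilities sum to less than $1$.
\end{proof}

Let $\hat v_j$ minimize $\Psi_j(v)=\|\Omega^{1/2}(M_jv-a_j)\|^2+\lambda\|v\|^2$, and put
$\widehat G_j=M_j^\top\Omega M_j+\lambda I$. By (a) and $\|L_j\|\le1$ we have
$\widehat G_j\succeq\frac14M_j^\top M_j$. Also $\widehat G_j\succeq\lambda I$, so
$G_j\preceq5\widehat G_j$. The normal equations $M_j^\top e_j=\lambda v_j$ give
$\hat v_j-v_j=\widehat G_j^{-1}L_j^\top M^\top(\Omega-I)e_j$. Since $L_j^\top GL_j\preceq G_j$, we have
$\|L_j^\top z\|_{G_j^{-1}}\le\|z\|_{G^{-1}}$ for all $z$. Therefore, by (b),
\[
\sum_j\|\hat v_j-v_j\|_{G_j}^2\le25\sum_j\|M^\top(\Omega-I)e_j\|_{G^{-1}}^2\le\frac{400t}m\Gamma .
\]

Now take $\xi_i^2=\rho_i\Omega_{ii}$, $u_i=U_i$, $S=\{i:\xi_i\neq0\}$ and $V=V(S,x)$. The objective in
\eqref{eq:cand} lies between $\Psi_j$ and $(1+\eps)\Psi_j$. Thus
\[
\|V_j-\hat v_j\|_{\widehat G_j}^2=\Psi_j(V_j)-\Psi_j(\hat v_j)\le\eps\Psi_j(\hat v_j)\le\eps\Psi_j(v_j).
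\]
By (c), $\sum_j\Psi_j(v_j)\le2\Gamma$, so $\sum_j\|V_j-\hat v_j\|_{G_j}^2\le10\eps\Gamma$. Combining the
two errors gives $\sum_j\|V_j-v_j\|_{G_j}^2\le(800t/m+20\eps)\Gamma$.
\end{proof}

\section{Algorithms}

From now on we fix
\[
t_0=6rs,\qquad m=1600\,t_0/\eps ,
\]
and candidates always have $|S|\le m$. The list $x$ then has $O(q)$ entries.

\subsection{Using the Polynomial Solver with Row Selection}

\begin{lemma}\label{lem:solve}
Let $\rho$ be rational, with $\poly(b)$ bits and support of size at most $N$. Let
$T=\min\{d,(2m\eps^{-1}\log\Delta)^{O(r)}\}$.
\begin{enumerate}
\item For fixed $S$, each $f_i(V(S,x))$ and $\|V(S,x)\|_F^2$ is a ratio of polynomials in $x$ of degree
$O(\kappa^2T)$, with a positive denominator.
\item In time $(2N\kappa T)^{O(q)}\poly(b)$ one can find a rational candidate that minimizes $F_\rho$,
up to an additive $\eps\,\OPT$, among the candidates with $S$ in the support of $\rho$.
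\end{enumerate}
\end{lemma}

\begin{proof}
By Cramer's rule, $V(S,x)_j$ is a ratio of polynomials of degree $O(\kappa)$. Its denominator
$\det(\sum_{i\in S}\xi_i^2c_{ij}u_i^\top u_i+\lambda I)$ is positive, and depends on $j$ only through
$(c_{ij})_{i\in S}$. Write $W_{ij}=\langle y_i,z_j\rangle$ with $y_i,z_j\in\R^r$. The tuple
$(c_{ij})_{i\in S}$ is determined by comparing each $\langle y_i,z_j\rangle$, for $i\in S$, with
$O(\eps^{-1}\log\Delta)$ thresholds. These comparisons are signs of affine functions of $z_j$, so by
Theorem~\ref{thm:signs} there are at most $T$ different denominators.

Let $\pi$ be their product. Then $V(S,x)=P/\pi$ for a polynomial matrix $P$ of degree $O(\kappa T)$.
With $h=PD_{W_i}^2A_i^\top$,
\[
f_i(V(S,x))=\|W_i\circ A_i\|^2-h^\top\big(PD_{W_i}^2P^\top+\lambda\pi^2I\big)^{-1}h .
\]
Cramer's rule now gives the first part.

It follows that $F_\rho(V(S,x))=P_1(x)/P_2(x)$, where $P_2>0$ and both polynomials have degree
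$O(N\kappa^2T)$. They can be expanded within the stated time, as they have $O(q)$ variables. For each
of the at most $(N+1)^m$ sets $S$, apply Theorem~\ref{thm:solver} to $\theta P_2-P_1$ and binary search
on $\theta$. The search starts from the value $F_\rho(0)\le2^{\poly(b)}$, attained at $x=0$. By
\eqref{eq:lower} it reaches accuracy $\eps\,\OPT$ in $\poly(b,1/\eps)$ steps.
\end{proof}

\subsection{Reducing the Rank}

We next show that inner dimension $\kappa$ is enough. We keep the dominant directions of $U^*$ exactly
and replace the others by a random average, in the manner of Maurey's sampling argument.

\begin{theorem}\label{thm:rank}
There are $U^0\in\R^{n\times\kappa}$ and $V^0\in\R^{\kappa\times d}$ with
$\cost(U^0,V^0)\le(1+\eps)\OPT$ and $\sd(\widetilde{U^0})\le t_0$.
\end{theorem}

\begin{proof}
Write $(U,V)=(U^*,V^*)$. If $\kappa=k$, this pair works by \eqref{eq:lift}. Otherwise let
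$H=\sum_aU^\top D_{j_a}^2U$. Since $\varphi(H)\le2rs$, at most $4rs$ eigenvalues of $H$ exceed
$\lambda$. Let $R_0$ be an orthonormal basis for their eigenspaces, and let $\Pi=I-R_0R_0^\top$.

By Lemma~\ref{lem:spanner} and Cauchy--Schwarz, $U^\top D_j^2U\preceq H$. So every singular value
$\sigma$ of $D_jU\Pi$ has $\sigma^2\le\lambda$, and hence
$\sigma^2\le2\lambda\sigma^2/(\sigma^2+\lambda)$. Summing, and using the monotonicity of $\varphi$,
\begin{equation}\label{eq:tail}
\|D_jU\Pi\|_F^2\le2\lambda\,\sd(D_jU\Pi)\le2\lambda s\qquad\text{for every }j .
\end{equation}

Let $\ell=12s/\eps$, and let $G\in\R^{k\times\ell}$ have independent $N(0,1/\ell)$ entries. Put
$R=[R_0\ \ \Pi G]$, $U^0=UR$ and $V^0=R^\top V$, padded with zeros to inner dimension $\kappa$. The
matrix $C=RR^\top$ satisfies $C-I=\Pi(GG^\top-I)\Pi$ and $\Ex C=I$. The product $U^0V^0=UCV$ and the
regularizer are both linear in $C$. Moreover $\Ex(y^\top(GG^\top-I)z)^2\le2\|y\|^2\|z\|^2/\ell$ for all
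$y,z$. With \eqref{eq:tail} this gives
\[
\Ex\cost(U^0,V^0)-\OPT=\Ex\|W\circ(U(C-I)V)\|_F^2
\le\frac2\ell\sum_j\|D_jU\Pi\|_F^2\|V_j\|^2\le\frac{4s}\ell\,\lambda\|V\|_F^2\le\frac\eps3\OPT .
\]
Because $\kappa\le k$, the cost is never below $\OPT$. So it exceeds $(1+\eps)\OPT$ with probability at
most $1/3$. By concavity, $\Ex\sd(D_jU^0)=\Ex\varphi(D_jUCU^\top D_j)\le s$. By \eqref{eq:lift},
$\sd(\widetilde{U^0})$ then exceeds $6rs$ with probability at most $1/3$. Some $G$ avoids both events.
\end{proof}

Apply Theorem~\ref{thm:rows} to $U^0$ with all $\rho_i=1$, and then Lemma~\ref{lem:solve} with $N=n$.
This gives our first algorithm.

\begin{theorem}\label{thm:xp}
There is a deterministic algorithm that finds factors of cost at most $(1+\eps)\OPT$ in time
$n^{O(q)}\poly(b)$.
\end{theorem}

\section{Reducing the Degree of the Solver}

The base $n$ in Theorem~\ref{thm:xp} has two sources: $F$ is a sum of $n$ rational functions, and $S$
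ranges over subsets of $n$ rows. Both disappear if $F$ can be replaced by $F_\rho$ for a sparse $\rho$.
We obtain $\rho$ by sensitivity sampling \cite{LS10,FL11}, where the sample size is governed by the
largest share of the cost that each row can carry.

\subsection{Bounding the Sensitivities}

As in \cite{VX12}, we first treat data of low rank. We read $0/0$ as $0$.

\begin{theorem}\label{thm:sens}
Let $X=YZ$ for arbitrary real $Y\in\R^{n\times\kappa}$ and $Z\in\R^{\kappa\times d}$. Let
$g_i(V,\lambda)=\min_u\|W_i\circ(uV-X_i)\|^2+\lambda\|u\|^2$, and let $\gamma_i$ be the supremum of
$g_i/\sum_hg_h$ over all $V\in\R^{\kappa\times d}$ and $\lambda>0$. Then
\[
\sum_i\gamma_i\le(2r\log\Delta)^{O(r\kappa\log(2\kappa))}\log n .
\]
\end{theorem}

We show that a high cost in one row is certified by $\kappa+1$ columns, and that the same certificate
applies to any row whose weights in those columns are not much smaller. What remains resembles the
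problem of covering points by slabs. There, coresets of size polylogarithmic in the coordinate range
are known for integer points \cite{EV05,TWZBF22}. Our $Y$ is an arbitrary real matrix, and we give a
direct argument. It uses a recursion on large homogeneous pairs, a device from semi-algebraic Ramsey
theory \cite{APPRS05}.

\begin{proof}
Put $K=\kappa+1$, $\alpha=2r^2\kappa$ and $C=5\kappa^2r^2$. A \emph{certificate} for row $i$ consists
of a vector $\zeta_i\in\R^\kappa$ with $Y_i\zeta_i=1$ and columns $j(i,1),\dots,j(i,K)$, possibly
repeated, in which $W_i$ is non-zero. It \emph{covers} row $h$ if
\[
|Y_h\zeta_i|\ge1/\alpha\qquad\text{and}\qquad|W_{h,j(i,c)}|\ge|W_{i,j(i,c)}|/\alpha\quad\text{for all }c\in[K].
\]

\begin{claim}\label{cl:cert}
Fix $(V,\lambda)$ with $g_i>0$. Then row $i$ has a certificate such that $g_h\ge g_i/(C\alpha^4)$ for
every row $h$ that it covers.
\end{claim}

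\begin{proof}
All vectors $W_h\circ(uV-X_h)$ lie in one subspace of dimension at most $2\kappa r$. It is spanned by
the entrywise products of a row of $W$ with a row of $V$ or $Z$. Apply Carath\'eodory's theorem for
cones to the quadratic forms $z\mapsto z_j^2$ on this subspace. It gives $\theta_j\ge0$, at most
$(2\kappa r)^2$ of them non-zero, with $\|z\|^2=\sum_j\theta_j^2z_j^2$ on the subspace.

Keep the columns with $\theta_j>0$, and set $w_{hj}=\theta_j|W_{hj}|$. Add $\kappa$ artificial columns
in which the $V_j$ are the standard basis vectors, $Z_j=0$, and $w_{hj}=\sqrt\lambda$ for all $h$.
There are now at most $C$ columns, and for every row $h$,
\[
g_h=\min_u\sum_jw_{hj}^2(Y_hZ_j-uV_j)^2 .
\]
In particular $t=\min_u\max_jw_{ij}|Y_iZ_j-uV_j|$ satisfies $t^2\ge g_i/C$. By linear programming
duality there is a vector $y$ with
\[
\|y\|_1\le1,\qquad\sum_jy_jw_{ij}V_j=0,\qquad\sum_jy_jw_{ij}Y_iZ_j=t .
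\]
The dual has $\kappa+1$ constraints, so a basic optimal $y$ has at most $K$ non-zero entries. We may
set $y_j=0$ wherever $w_{ij}=0$.

Take $\zeta_i=t^{-1}\sum_jy_jw_{ij}Z_j$, together with the original columns in the support of $y$.
There is at least one such column because $t>0$. If $h$ is covered, then $w_{ij}\le\alpha w_{hj}$ on
the whole support of $y$, including the artificial columns. For the $u$ that attains $g_h$,
\[
t/\alpha\le t|Y_h\zeta_i|=\Big|\sum_jy_jw_{ij}(Y_hZ_j-uV_j)\Big|\le\alpha\sqrt{g_h}. \qedhere
\]
\end{proof}

For each $i$ with $\gamma_i>1/n$, choose $(V,\lambda)$ with $g_i/\sum_hg_h\ge\gamma_i/2$, and fix the
certificate given by Claim~\ref{cl:cert}. It covers at most $2C\alpha^4/\gamma_i$ rows. Call a set of
these rows \emph{separated} if no member's certificate covers another member. Our goal is to bound the
size of a separated set.

For $c\in[K]$, write $h\prec_ci$ if $|W_{h,j(i,c)}|<|W_{i,j(i,c)}|/(2r)$. A \emph{$c$-chain} is a
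sequence of rows in which $h\prec_ci$ whenever $h$ comes before $i$. Fix $r$ columns that span the
column space of $W$, and let $y_i\in\mathbb Z^r$ be the restriction of $W_i$ to them. For each $j$, the
entry $W_{ij}$ is a linear function of $y_i$.

\begin{claim}\label{cl:chain}
Every $c$-chain has length at most $H=r+r^2\log(r\Delta)$.
\end{claim}

\begin{proof}
Suppose that the vectors $y_h$ of a prefix span a space of dimension $e$, where $1\le e\le r$. Consider
the largest $e$-dimensional volume spanned by $e$ of them. By integrality, it lies between $1$ and
$(r\Delta)^r$. If the next vector $y_i$ is in the same span, write $y_i=\sum_a\beta_ay_{h_a}$ in a basis
of largest volume. In column $j=j(i,c)$ we get
\[
0<|W_{ij}|\le\sum_a|\beta_a||W_{h_aj}|\le\max_a|\beta_a|\cdot|W_{ij}|/2 .
\]
So some $|\beta_a|\ge2$, and exchanging $y_{h_a}$ for $y_i$ at least doubles the volume. Each value of
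$e$ therefore occurs for at most $1+r\log(r\Delta)$ prefixes.
\end{proof}

\begin{claim}\label{cl:pair}
Let $Q$ be separated with $|Q|\ge K$, and let $\eta=K^{-3(r+1)}/(r+1)$. There are $c\in[K]$ and sets
$Q^-,Q^+\subseteq Q$, each of size at least $\eta|Q|$, with $h\prec_ci$ for all $h\in Q^-$ and
$i\in Q^+$.
\end{claim}

\begin{proof}
Call an ordered pair $(h,i)$ \emph{$c$-small} if $|W_{h,j(i,c)}|<|W_{i,j(i,c)}|/\alpha$. For any $K$
members of $Q$, the $K\times K$ matrix $(Y_h\zeta_i)$ has unit diagonal and rank at most $\kappa<K$.
It is not strictly diagonally dominant, so $|Y_h\zeta_i|\ge1/\alpha$ for some $h\ne i$. As $Q$ is
separated, this pair is $c$-small for some $c$. Averaging over the $K$-subsets gives at least
$\frac{|Q|(|Q|-1)}{K(K-1)}\ge|Q|^2/K^2$ such pairs in $Q$. Fix a $c$ for which at least $|Q|^2/K^3$
pairs are $c$-small.

Draw $i,h_0,\dots,h_r$ independently and uniformly from $Q$. By Jensen's inequality, all the pairs
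$(h_a,i)$ are $c$-small with probability at least $K^{-3(r+1)}$. Among any $r+1$ vectors in $\R^r$, one
is a combination of the others with coefficients in $[-1,1]$: divide a linear dependence by its largest
coefficient. By symmetry, the following hold together with probability at least $\eta$:
\begin{enumerate}
\item[(i)] $(h_a,i)$ is $c$-small for $a=1,\dots,r$;
\item[(ii)] $y_{h_0}$ is a combination of $y_{h_1},\dots,y_{h_r}$ with coefficients in $[-1,1]$.
\end{enumerate}
Fix $h_1,\dots,h_r$ for which the conditional probability is at least $\eta$. Let $Q^+$ be the set of
$i$ satisfying (i), and $Q^-$ the set of $h_0$ satisfying (ii). Then $|Q^-||Q^+|\ge\eta|Q|^2$. For
$h\in Q^-$, $i\in Q^+$ and $j=j(i,c)$ we have $|W_{hj}|<r|W_{ij}|/\alpha\le|W_{ij}|/(2r)$.
\end{proof}

Let $\ell_c(Q)$ be the length of a longest $c$-chain in $Q$. In Claim~\ref{cl:pair}, a $c$-chain in
$Q^-$ followed by a $c$-chain in $Q^+$ is again a $c$-chain. So one of the two sets has $\ell_c$ at most
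$\ell_c(Q)/2$. Replace $Q$ by that set, and repeat while $|Q|\ge K$. The product $\prod_c\ell_c(Q)$
stays in $[1,H^K]$ by Claim~\ref{cl:chain}, and each step at least halves it. There are thus at most
$K\log H$ steps, and every separated set has size at most
\[
J:=K\eta^{-K\log H}=K\,H^{K\log(1/\eta)}=(2r\log\Delta)^{O(r\kappa\log(2\kappa))}.
\]

Finally, the rows with $\gamma_i\le1/n$ contribute at most $1$ to $\sum_i\gamma_i$. Split the others
into $\lceil\log n\rceil$ groups of the form $\{i:\gamma<\gamma_i\le2\gamma\}$ with $\gamma\le1$. Within
a group, join two rows if the certificate of either covers the other. This graph has average degree at
most $4C\alpha^4/\gamma$, and its independent sets are separated. By Tur\'an's theorem the group has at
most $5C\alpha^4J/\gamma$ rows. It therefore contributes at most $10C\alpha^4J$.
\end{proof}

\begin{lemma}\label{lem:sens}
For any $A$, the sensitivities $\mu_i=\sup_{V\in\R^{\kappa\times d}}f_i(V)/F(V)$ satisfy
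$\sum_i\mu_i\le(2r\log\Delta)^{O(r\kappa\log(2\kappa))}\log n$.
\end{lemma}

\begin{proof}
Let $X$ be the product of an optimal pair of inner dimension $\kappa$, and put
$e_i=\|W_i\circ(X_i-A_i)\|^2$. Then $\sum_ie_i\le F(V)$ for every $V$. The triangle inequality gives
$f_i\le2g_i+2e_i$ and $g_i\le2f_i+2e_i$. Hence $\sum_hg_h\le4F(V)$, and
$\mu_i\le8\gamma_i+2e_i/\sum_he_h$. Now sum over $i$ and apply Theorem~\ref{thm:sens}.
\end{proof}

\subsection{Sampling with Unknown Sensitivities}

Sensitivities are usually estimated from a rough solution, which we do not have. Instead,
Algorithm~\ref{alg:main} starts with estimates that are too small and doubles them whenever its own
output shows that they are wrong. This is a form of Clarkson's iterative reweighting \cite{Cla95}. In
the algorithm, $C_1$ is a large absolute constant.

\begin{algorithm}[ht]
\caption{Fixed-Parameter Regularized Weighted Low Rank Approximation}\label{alg:main}
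\begin{algorithmic}
\State $\sigma_i\gets1/n$ for all $i\in[n]$
\For{$\lceil C_1\eps^{-1}n\log n\rceil$ rounds}
\State $\bar\sigma\gets\sum_i\sigma_i$, \quad $p_i\gets\sigma_i/\bar\sigma$, \quad
$N\gets\lceil C_1\bar\sigma^2\eps^{-2}q\log(n/\eps)\rceil$
\State Draw $N$ rows independently from $p$, and set
$\rho_i\gets(\text{number of draws of }i)/(Np_i)$
\State Let $V$ be the candidate that Lemma~\ref{lem:solve} returns for $\rho$
\State Double every $\sigma_i$ for which $f_i(V)>2\sigma_iF(V)$
\EndFor
\State \Return the $V$ with the smallest $F(V)$ over all rounds, and the best $U$ for it
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $W$ be an integer matrix of rank $r$ with entries at most $\Delta$ in absolute value, and let $A$
and $\lambda>0$ be rational. Given $s$ and $\eps$, and with $\kappa,q$ as in \eqref{eq:params}, a
randomized algorithm finds $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ such that
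$\cost(U,V)\le(1+\eps)\OPT$ with probability at least $9/10$, in time
\[
\min\Big\{n,\ \big(r\eps^{-1}\log(n\Delta)\big)^{r\kappa\log(2\kappa)}\Big\}^{O(q)}\poly(b).
\]
If $\log\Delta\le(\log n)^{O(1)}$, the time is $2^{\tilde O(r^2s\kappa^2/\eps)}\poly(b)$.
\end{theorem}

\begin{proof}
If the minimum is $n$, use Theorem~\ref{thm:xp}. Otherwise call the minimum $B$ and run
Algorithm~\ref{alg:main}.

An estimate is doubled only when $2\sigma_i<\mu_i$. So throughout the run,
$\sigma_i\le\max\{1/n,\mu_i\}\le1$. This has two consequences. There are at most $n\log n$ doublings,
and by Lemma~\ref{lem:sens} we have $\bar\sigma\le B^{O(1)}$. Using $s\le\kappa$, we get
$2N\kappa T\le B^{O(1)}$, and Lemma~\ref{lem:solve} gives the running time. The last sentence of the
theorem follows from $(\ln n)^a\le a!\,n$.

For correctness, fix a round and condition on the earlier ones. Call a candidate $V$ \emph{stable} if
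$f_i(V)\le2\sigma_iF(V)$ for all $i$.

\begin{claim}\label{cl:upper}
With probability at least $\eps/2$, some candidate with $S$ in the support of $\rho$ has
$F_\rho\le(1+O(\eps))\OPT$.
\end{claim}

\begin{proof}
Take $(U^0,V^0)$ from Theorem~\ref{thm:rank}. Put $\Gamma=(1+\eps)\OPT$,
$t=\sd(D_\rho^{1/2}\widetilde{U^0})$ and
\[
\Xi=\cost_\rho(U^0,V^0)/\Gamma+\eps t/t_0 .
\]
Since $\Ex\rho_i=1$ and $\varphi$ is concave, $\Ex\Xi\le1+\eps$. By Markov's inequality,
$\Xi\le1+2\eps\le2$ with probability at least $\eps/(1+2\eps)\ge\eps/2$. In that case
$t\le2t_0/\eps\le m/64$ and $\cost_\rho(U^0,V^0)\le2\Gamma$. Theorem~\ref{thm:rows} then gives a
candidate with
\[
F_\rho\le(1+20\eps)\cost_\rho(U^0,V^0)+\frac{1600t}m\Gamma\le(1+20\eps)\,\Xi\,\Gamma . \qedhere
\]
\end{proof}

\begin{claim}\label{cl:lower}
With probability at least $1-\eps/4$, every stable candidate satisfies $F_\rho(V)\ge(1-\eps)F(V)$.
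\end{claim}

\begin{proof}
For a stable $V$, let $\psi_i$ be $f_i(V)/(p_iF(V))$ rounded down to a multiple of $\eps/2$. Then
$0\le\psi_i\le2\bar\sigma\le2n$. If $i_1,\dots,i_N$ are the sampled rows,
\[
\frac{F_\rho(V)-F(V)}{F(V)}\ge\frac1N\sum_{a=1}^N\psi_{i_a}-\sum_ip_i\psi_i-\frac\eps2 .
\]
By Hoeffding's inequality, for a fixed vector $\psi$ the right side is below $-\eps$ with probability
at most $\exp(-N\eps^2/(8\bar\sigma^2))$.

It remains to count the vectors $\psi$ that arise, over all $S\subseteq[n]$ with $|S|\le m$ and all
$x$. Given $S$, the vector is determined by the signs of
$f_i(V(S,x))-\ell(\eps/2)p_iF(V(S,x))$ for $i\in[n]$ and integers $0\le\ell\le4n/\eps$. By
Lemma~\ref{lem:solve}, these are signs of polynomials of degree $\poly(n)$ in $O(q)$ variables.
Theorem~\ref{thm:signs} bounds the number of vectors by $(n+1)^m(n/\eps)^{O(q)}=(n/\eps)^{O(q)}$. A
union bound finishes the proof when $C_1$ is large.
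\end{proof}

Call the round \emph{good} if the events of both claims occur. Whatever happened before, this has
probability at least $\eps/4$. By a Chernoff bound, more than $n\log n$ rounds are good with probability
at least $9/10$. Some good round then has no doubling, so its output $V$ is stable. For this $V$,
\[
(1-\eps)F(V)\le F_\rho(V)\le(1+O(\eps))\OPT .
\]
Padding with zeros brings the inner dimension from $\kappa$ to $k$.
\end{proof}

\subsection{Dropping the Regularizer}

\begin{theorem}\label{thm:unreg}
Let $\OPT_0$ be the infimum of $\|W\circ(X-A)\|_F^2$ over matrices $X$ of rank at most $k$, and let a
rational $\tau>0$ be part of the input. With probability at least $9/10$, one can find $X$ of rank at
most $k$ with $\|W\circ(X-A)\|_F^2\le(1+\eps)\OPT_0+\tau$, in the time of Theorem~\ref{thm:main} with
$s=\kappa=k$. If $\log\Delta\le(\log n)^{O(1)}$, this is $2^{\tilde O(r^2k^3/\eps)}\poly(b)$.
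\end{theorem}

\begin{proof}
Run the same algorithm with $\lambda=x_0^2$ as one more variable, where $x_0\ne0$. A candidate is now a
pair $(V,\lambda)$. Add $\tau$ to both $F$ and $F_\rho$. We check each ingredient.

In Lemma~\ref{lem:solve}, the degree bounds are unchanged and the denominators are positive for
$x_0\neq0$. We apply Theorem~\ref{thm:solver} to $x_0^2(\theta P_2-P_1)$ and search to accuracy
$\eps\tau$. Claim~\ref{cl:lower} holds with the extra variable.

In Lemma~\ref{lem:sens}, choose $X$ of rank at most $k$ with $\sum_ie_i\le\OPT_0+\tau$. This is at most
$F$ for every $(V,\lambda)$. Theorem~\ref{thm:sens} already takes the supremum over $\lambda$, so the
bound on the sensitivities holds.

Some $\lambda_0>0$ has regularized optimum at most $\OPT_0+\tau$, and $s=k$ is valid for it. Applying
Theorems~\ref{thm:rows} and~\ref{thm:rank} and Claim~\ref{cl:upper} at $\lambda_0$ shows that the output
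has $F\le(1+O(\eps))(\OPT_0+2\tau)$. The weighted error of the resulting product $UV$ is at most $F$.
Rescale $\eps$ and $\tau$ by constants.
\end{proof}

\section{Hardness for Exponentially Large Weights}

The size of the weights entered the sensitivity bound through the length of a chain. We now show that
many scales of weights make the problem hard, by using the scales to name the vertices of a graph.

\begin{theorem}\label{thm:hard}
Approximating $\OPT$ within a factor $2^n$ is W[1]-hard with parameter $d$. This holds even when $A$ has
entries in $\{0,\pm1\}$ and $W$ has non-negative integer entries of $\poly(n)$ bits. Under the
Exponential Time Hypothesis, no such approximation runs in time $f(d)\,b^{o(d)}$ for a computable $f$.
\end{theorem}

The same reduction applies to randomized algorithms, under the randomized forms of the hypotheses.
Since these instances have non-negative rank at most $d$, the fixed-parameter bound of
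\cite[Theorem 6]{BWZ19} must also be read with a restriction on the size of the weights. Its proof
uses one when it counts rounded values.

\begin{proof}
We reduce from finding a clique of size $K\ge2$ in a graph on the vertices $1,\dots,\nu$, where
$\nu\ge2$. This problem is W[1]-hard, and under the Exponential Time Hypothesis it has no
$f(K)\nu^{o(K)}$ time algorithm \cite{CHKX06}.

Let $k=2K$ and $d=k+2$, and name the first $k$ columns $a_1,c_1,\dots,a_K,c_K$. We write a row of $A$
as $(y\mid\cdot,\cdot)$ with $y\in\R^k$, and $e_\ell$ for a standard basis vector. An entry marked $*$
has value and weight $0$. Unless stated otherwise, every other entry is \emph{hard} and has weight
$\Lambda$. The rows are as follows.
\begin{enumerate}
\item For each of the first $k$ columns $\ell$, an anchor row $(e_\ell\mid *,*)$.
\item For each $t\in[K]$, the three rows $(e_{a_t}\mid *,1)$, \ $(*\,e_{c_t}\mid1,1)$ \ and \
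$(*\,e_{a_t}+e_{c_t}\mid-1,0)$.
\item For each $t<t'$ and each non-adjacent ordered pair $(u,u')$, including $u=u'$, a clause row
$(0\mid1,*)$ with up to four \emph{soft} entries. If $u<\nu$, entry $a_t$ is soft with weight
$\gamma^{2u+1}$. If $u>1$, entry $c_t$ is soft with weight $\gamma^{1-2u}$. The same rules apply to
$(t',u')$.
\end{enumerate}
The number $n$ of rows satisfies $\max\{12,\nu\}\le n\le\poly(K,\nu)$. Set
\[
\gamma=2^n,\qquad R=4k(n+d)\gamma^{4\nu+2},\qquad\lambda=1/R,\qquad\Lambda=300k^4R^3 .
\]

\begin{claim}
If the graph has a clique $u_1,\dots,u_K$, then $\OPT\le(n+1)\gamma^{-2}$.
\end{claim}

\begin{proof}
Take $V=[I\ \ Z]$, where row $a_t$ of $Z$ is $(1+\gamma^{2u_t},1)$ and row $c_t$ is
$(\gamma^{-2u_t},\gamma^{-2u_t})$. For the anchors use $e_\ell$ as the row of $U$. For the three rows of
type 2 use $e_{a_t}$, \ $\gamma^{2u_t}e_{c_t}$ and $e_{c_t}-\gamma^{-2u_t}e_{a_t}$. These fit exactly.

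In a clause row we have $(u,u')\ne(u_t,u_{t'})$, say $u\ne u_t$. Use $e_{a_t}/(1+\gamma^{2u_t})$ if
$u_t>u$, and $\gamma^{2u_t}e_{c_t}$ if $u_t<u$. All hard entries are matched, and one soft entry costs
at most $\gamma^{-2}$. The entries of $U$ and $V$ are at most $2\gamma^{2\nu}$ in absolute value, so
the regularizer is at most $\gamma^{-2}$.
\end{proof}

\begin{claim}
If $\OPT\le1/100$, then the graph has a clique of size $K$.
\end{claim}

\begin{proof}
Let $X=U^*V^*$. The regularizer bounds its entries by $R$, and its hard entries are within $1/\Lambda$
of their targets. The leading $k\times k$ block, on the anchor rows, is therefore within $1/2$ of $I$
in operator norm. Since $X$ has rank at most $k$, all its rows have the form $(y\mid yZ)$ for a single
$Z\in\R^{k\times2}$, whose entries are at most $R'=2kR$ in absolute value. Call the two columns of $Z$
$p$ and $p'$. If we replace the hard coordinates of $y$ by their targets, the hard coordinates of $yZ$
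are still correct up to $\eta=3k^2R/\Lambda=1/(25R'^2)$.

Fix $t$, and write $a=a_t$ and $c=c_t$. The rows of type 2 give reals $g,g'$ with $|g'|\le R$ such that
each of
\[
p'_a-1,\qquad gp_c-1,\qquad gp'_c-1,\qquad g'p_a+p_c+1,\qquad g'p'_a+p'_c
\]
is at most $\eta$ in absolute value. The second and third give $1/|g|\le2R'$ and
$|p_c-p'_c|\le4\eta R'$. The first and fifth then give $|g'+p_c|\le6\eta R'$. The fourth now gives
$|p_c(1-p_a)+1|\le7\eta R'^2<1$, so $|p_c||p_a-1|\le2$.

Let $u_t$ be the least $u\in[\nu]$ such that $u=\nu$ or $|p_{a_t}-1|\le\gamma^{2u+1}$. If $u_t<\nu$,
then $|p_{a_t}|\le2\gamma^{2u_t+1}$. If $u_t>1$, then $|p_{a_t}-1|>\gamma^{2u_t-1}$, and so
$|p_{c_t}|\le2\gamma^{1-2u_t}$.

Suppose that $u_t$ and $u_{t'}$ are equal or non-adjacent for some $t<t'$. In their clause row, every
soft entry $\ell$ has a weight $w_\ell$ with $|p_\ell|\le2w_\ell$. There are at most four soft entries,
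and $\sum_\ell w_\ell^2y_\ell^2\le1/100$. Summing over them,
\[
1-\eta\le\Big|\sum_\ell y_\ell p_\ell\Big|\le2\sum_\ell w_\ell|y_\ell|\le\frac25 ,
\]
a contradiction. So $u_1,\dots,u_K$ is a clique.
\end{proof}

Since $2^n(n+1)\gamma^{-2}<1/100$, a $2^n$-approximation separates the two cases. Multiplying $W$ by
$\gamma^{2\nu}$ and $\lambda$ by $\gamma^{4\nu}$ makes the weights integral and scales all costs
equally. The instance has $d=2K+2$ and $b=\poly(K,\nu)$.
\end{proof}

\end{document}
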